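\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\bn}{\mathbf n}
\newcommand{\sx}{\mathsf x}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\ii}{\mathrm i}

\begin{document}
\title{The equivariant Gromov--Witten theory of $\PP^2$-bundles over curves in all curve classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X=\PP(\OO\oplus L_1\oplus L_2)$, where $L_1,L_2$ are line bundles of degrees $k_1,k_2$ on a curve of genus $g$. Gholampour computed the equivariant Gromov--Witten partition function of $X$ for the classes of degree one over the base. We compute it in every degree $d\geq1$. It equals
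$$\sum G^{g-1}U_1^{k_1}U_2^{k_2},$$
where $G,U_1,U_2$ are explicit rational functions and the sum runs over the solutions of an explicit system of Bethe equations. We prove that there is exactly one solution for each triple of partitions of total size $d$. The formula extends to insertions of points and of lines in fibers. As an application, we obtain a trigonometric formula for the Calabi--Yau classes of degree two on any $\PP^2$-bundle over a curve.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $C$ be a smooth projective curve of genus $g$, and let $X=\PP(\OO\oplus L_1\oplus L_2)$ be the bundle of lines. The integers $k_i=\deg L_i$ are the \textbf{levels}. We write $F$ for the class of a fiber, $H=c_1(\OO(1))$, $f=HF$, and $\beta_0$ for the class of the section $\PP(\OO)$. Every curve class has the form $\beta=d\beta_0+nf$, and
$$D:=-K_X\cdot\beta=3n+d(2-2g+k_1+k_2).$$
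The torus $T=(\CC^*)^3$ scales the three summands. Its parameters $t=(t_0,t_1,t_2)$ are the restrictions of $H$ to the coordinate points of a fiber.

\begin{defn}
Let $\mathcal D$ be the polynomial ring over $\CC$ in the descendent symbols $\tau_j(H^iF)$, with $j\geq0$ and $0\le i\le2$. For $d\geq1$ and $\tau\in\mathcal D$, the \textbf{degree $d$ partition function} is
$$Z_d(g\,|\,k_1,k_2;\tau)=\sum_{n,h}Q^nu^{2h-2+D}\,\langle\tau\rangle^{\bullet}_{h,\,d\beta_0+nf}.$$
The bracket is the $T$-equivariant genus $h$ invariant of $X$. Domains may be disconnected, but no connected component is contracted.
\end{defn}

The connected invariants are recovered by taking a logarithm. The section class partition function of \cite{G} is the case $d=1$, $\tau=1$, $Q=1$.

Fix $d$, and put
$$s=e^{\ii u/2},\qquad \phi=2\sin\frac{du}2,\qquad K=\CC(t,s,Q),$$
$$P(\xi)=\prod_{i}(\xi-t_i),\qquad R(\xi)=\prod_{i<j}(\xi-t_i-t_j).$$
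We use three groups of variables $x=(\ba,\bb,\bc)$, of sizes $d$, $d$ and $d-1$. A bold letter inside a factor means the product over that group. For example, $P(\bb-a)=\prod_{b\in\bb}P(b-a)$. The \textbf{weights} are the linear forms $w$ of the following two kinds, each with a sign $\epsilon_w$:
$$b-a-t_i,\quad c-b-t_i\quad(\epsilon_w=1);\qquad\quad c-a-t_i-t_j,\ \ i<j\quad(\epsilon_w=-1).$$
Let $\Delta$ be the product of the differences of all ordered pairs of distinct variables from the same group.

\begin{defn}
A \textbf{Bethe solution} is a solution over $\overline K$ of
\begin{equation}\label{bethe}
\begin{aligned}
P(\bb-a)&=Q\phi^3s^{d-1}\,R(\bc-a)&&(a\in\ba),\\
P(b-\ba)&=Q\phi^3(-s)^{1-d}\,P(\bc-b)&&(b\in\bb),\\
P(c-\bb)&=s^{2d}\,R(c-\ba)&&(c\in\bc)
\end{aligned}
\end{equation}
at which $\Delta$ and all weights are nonzero. Solutions are taken up to permutations within each group and simultaneous translation of all variables.
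\end{defn}

Let $\LL$ be the matrix of the quadratic form $\sum_w\epsilon_w(dw)^2/w$ in the variables $x$, with the row and column of one variable deleted. Its determinant does not depend on the choice of that variable. Define
$$G=(-\phi^2)^{1-d}\,\frac{P(\bb-\ba)\det\LL}{\Delta},\qquad
U_i=\phi^ds^{d(d-1)}\,\frac{\prod_{j\neq i}(\bc-\ba-t_i-t_j)}{(\bb-\ba-t_i)(\bc-\bb-t_i)}.$$
For the insertions, put $\bar t=t_0+t_1+t_2$ and $E_1=\sum b-\sum a$. Let $E_2$ be the coefficient of $\xi^{-1}$ in the expansion at $\xi=\infty$ of
$$\frac1{(1-s^{2d})(\xi-\bc)}\left(\frac{(\xi-\bb)^2}{(\xi-\ba)}-s^{2d}\frac{(\xi-\bar t-\ba)^2}{(\xi-\bar t-\bb)}\right).$$
Finally, let $N_d=3,9,22,51,\dots$ be the number of triples of partitions of total size $d$.

\begin{thm}\label{main}
For every $d\geq1$ there are exactly $N_d$ Bethe solutions, and $G\ne0$ at each of them. For all $g\geq0$ and $k_1,k_2\in\mathbb Z$,
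$$Z_d(g\,|\,k_1,k_2;1)=\sum_{\text{Bethe solutions}}G^{g-1}U_1^{k_1}U_2^{k_2}.$$
More generally, for all $l_1,l_2\geq0$,
$$Z_d\bigl(g\,|\,k_1,k_2;\tau_0(f)^{l_1}\tau_0(\mathrm{pt})^{l_2}\bigr)=\sum_{\text{Bethe solutions}}G^{g-1}U_1^{k_1}U_2^{k_2}E_1^{l_1}E_2^{l_2},$$
where $\mathrm{pt}=H^2F$.
\end{thm}

\begin{rem}
The first sum is $\operatorname{tr}(G^{g-1}U_1^{k_1}U_2^{k_2})$ on the $N_d$-dimensional algebra of functions on the solutions. For $d=1$ the only unknown is $H=b-a$, and
$$P(H)=Q\phi^3,\qquad G=P'(H),\qquad U_i=\phi/(H-t_i).$$
At $Q=1$, in the basis $\prod_{j\ne i}(H-t_j)$, these are the $3\times3$ matrices of the main theorem of \cite{G}. (The last numerator in $G$ there should read $2(2t_2-t_0-t_1)$.) We do not treat insertions which are not supported on a fiber.
\end{rem}

Every $\PP^2$-bundle over a curve deforms to a split one \cite[Lemma 5.1]{G}. Setting $t=0$ in the sums of Theorem \ref{main} therefore gives the ordinary invariants of every \textbf{Calabi--Yau class}, meaning $K_X\cdot\beta=0$, on every such bundle. In degree one the answer is $3^g(2\sin\frac u2)^{2g-2}$, by \cite{G}. In degree two the equations can still be solved in radicals.

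\begin{thm}\label{cy}
Let $X$ be any $\PP^2$-bundle over a curve of genus $g$, and let $\beta$ be a Calabi--Yau class with $F\cdot\beta=2$. Its disconnected partition function is
$$3^{2g-1}\Bigl(2\sin\frac u2\Bigr)^{4g-4}\sum_{j=0}^2\Bigl(2\cos\frac{u+2\pi j}3-1\Bigr)^{2g-2}.$$
\end{thm}

The closest earlier result in all degrees is due to Schimpf \cite{S}. He expresses the stable pairs theory of a local curve $L_1\oplus L_2\to C$ through Bethe roots, and his formula is the model for ours. The Gromov--Witten theory of local curves had been solved by Bryan and Pandharipande \cite{BP}. In that geometry the fibers contain no complete curves. For $g=0$ our $X$ is toric, and \cite{MOOP} gives an algorithm for each class. Nesterov \cite{N} relates stable pairs on $S\times C$ to the Gromov--Witten theory of $\operatorname{Hilb}(S)$. Sums of the same shape as ours occur for Quot schemes \cite{MO} and for genus zero quasimaps to quotients of linear spaces \cite{O}.

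\subsection*{Plan of the paper}
Section \ref{sec:glue} reduces Theorem \ref{main} to stable pairs over a base of genus zero. Section \ref{sec:calc} bounds the number of Bethe solutions, replaces stable pairs by families of quiver representations, and evaluates the resulting integrals. Sections \ref{sec:main} and \ref{sec:cy} prove the two theorems. Appendix \ref{app} proves the wall-crossing formula used in Section \ref{sec:calc}.

\section{Relative invariants and the reduction to a rational base}\label{sec:glue}

We write $k=(0,k_1,k_2)$, $|k|=k_1+k_2$ and $U^k=U_1^{k_1}U_2^{k_2}$.

\begin{prop}\label{tqft}
There are a commutative Frobenius algebra $(\mathcal A,\varepsilon)$ over $\CC((u))(t,Q)$ of dimension at most $N_d$, units $\mathsf U_1,\mathsf U_2\in\mathcal A$, and a ring homomorphism $\mathcal D\to\mathcal A$, such that
$$Z_d(g\,|\,k_1,k_2;\tau)=\varepsilon(\mathsf G^g\,\mathsf U^k\,\tau).$$
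Here $\mathsf G$ is defined by $\varepsilon(\mathsf G\,\cdot)=\operatorname{tr}(\cdot)$.
\end{prop}

\begin{proof}
A relative condition along a fiber is a partition of $d$ with each part labelled by $1$, $H$ or $H^2$. There are $N_d$ of these. Each relative partition function is a Laurent polynomial in $Q$, by effectivity and by dimension. As in \cite{BP,G}, the degeneration formula \cite{Li} makes the level $(0,0)$ theory a two-dimensional TQFT on the image of the tube, which is an idempotent. This image is $\mathcal A$, and $\mathsf G$ is its handle element. The tubes of levels $(1,0)$ and $(0,1)$ give $\mathsf U_1$ and $\mathsf U_2$, and the opposite levels give their inverses. Each insertion supported on a fiber can be placed on a tube of its own.
\end{proof}

Now let $C=\PP^1$, and define the stable pairs series
$$Z^P(k;\tau)=\sum_{n,\chi}\sQ^nq^{\chi-d}\int_{[P_\chi(X,\,d\beta_0+nf)]^{vir}}\tau,\qquad q=-s^2,\quad\sQ=(\ii/s)^3Q.$$
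Here $\tau_j(\gamma)$ is the slant product of $\gamma$ with $\operatorname{ch}_{j+2}$ of the universal sheaf.

\begin{thm}[Pandharipande--Pixton]\label{pp}
The series $Z^P(k;\tau)$ lies in $K$. There is a ring homomorphism $\tau\mapsto\bar\tau$ from $\mathcal D$ to $\mathcal D\otimes\CC((u))[t]$, independent of $k$ and fixing each $\tau_0(H^iF)$, such that
$$Z_d(0\,|\,k_1,k_2;\bar\tau)=(\ii/s)^{d|k|}Z^P(k;\tau).$$
\end{thm}

This combines the rationality theorem of \cite{PP1} with the equivariant correspondence for toric threefolds \cite[Theorem 7]{PP2}, which reads
$$(-\ii u)^DZ'_{GW}(\bar\tau)_\beta=(-q)^{-D/2}Z_{P}(\tau)_\beta.$$
In general $\bar\tau$ is a sum over set partitions of the insertions, in which the classes of each block are multiplied together. Since $F^2=0$, only singletons contribute, so the rule is multiplicative on $\mathcal D$. On classes supported on a fiber it involves only the Chern classes and diagonals of $\PP^2$, so it does not depend on $k$.

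\begin{cor}\label{reduce}
Suppose that, in an extension field of $K$ and for all $k$ and $\tau$,
\begin{equation}\label{genus0}
(\ii/s)^{d|k|}Z^P(k;\tau)=\sum_{\lambda}G_\lambda^{-1}\,U_\lambda^k\,\chi_\lambda(\tau),
\end{equation}
where the $\chi_\lambda$ are $N_d$ distinct ring homomorphisms on $\mathcal D$. Then the triples $(G_\lambda,U_\lambda,\chi_\lambda)$ are algebraic over $K$ and are permuted by $\operatorname{Gal}(\overline K/K)$. Moreover, for every $g$,
$$Z_d(g\,|\,k_1,k_2;\bar\tau)=\sum_\lambda G_\lambda^{g-1}U_\lambda^k\chi_\lambda(\tau).$$
\end{cor}

\begin{proof}
The left side of (\ref{genus0}) defines a $K$-linear functional $\Psi$ on $K\otimes\mathcal D[U_1^{\pm1},U_2^{\pm1}]$. By independence of characters, the radical of the form $\Psi(\tau\tau')$ becomes the ideal of the $N_d$ points $(U_\lambda,\chi_\lambda)$ after extension of scalars. This proves the first assertion.

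Embed $\overline K$ in an algebraic closure of $\CC((u))(t,Q)$. By Theorem \ref{pp}, $\Psi$ is the composite of $\varepsilon$ with the homomorphism $\tau U^k\mapsto\bar\tau\,\mathsf U^k$. The kernel of this homomorphism lies in the radical, which has codimension $N_d\geq\dim\mathcal A$. So the homomorphism is onto and its kernel is the radical. Thus $\mathcal A$ has a basis of orthogonal idempotents $e_\lambda$ with $\varepsilon(e_\lambda)=G_\lambda^{-1}$, and $\mathsf G=\sum G_\lambda e_\lambda$. Now apply Proposition \ref{tqft}.
\end{proof}

\section{Calculations}\label{sec:calc}

\subsection{An upper bound for the number of solutions}

A \textbf{representation} $V$ consists of vector spaces $V_a,V_b,V_c$ and maps $\sx_0,\sx_1,\sx_2$ from $V_a$ to $V_b$ and from $V_b$ to $V_c$, with $\sx_i\sx_j=\sx_j\sx_i$. The representations of dimension $\be=(e_a,e_b,e_c)$ form the zero locus $W_\be$ of a map from the space $\mathsf A$ of arrows to the space $\mathsf R=\operatorname{Hom}(V_a,V_c)^3$ of relations.

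Let $\bd=(d,d,d-1)$ and $\Gamma=(GL_d\times GL_d\times GL_{d-1})/\CC^*$. If $\ba,\bb,\bc$ are the Chern roots of $V_a,V_b,V_c$, then the weights with $\epsilon_w=1$ are those of $\Gamma\times T$ on $\mathsf A$, and the others are those on $\mathsf R$. Put
$$n(\be)=e_b-e_a,\qquad r(\be)=de_c-(d-1)e_b,\qquad\theta=d^2n+r.$$
For $0<\be<\bd$ we have $\theta(\be)\ne0$, and its sign is the lexicographic sign of $(n(\be),r(\be))$. A point of $W_\bd$ is \textbf{stable} if $\theta>0$ on all its proper nonzero subrepresentations.

Let $M=\operatorname{Hilb}^d(\PP^2)$. The next description is well known (compare \cite{DV}). We check it for our $\theta$.

\begin{lem}\label{hilb}
The relations are transverse along the stable locus $W^s_\bd$, and $W_\bd^s/\Gamma=M$. The subscheme $Z$ corresponds to the spaces $H^1(I_Z(j))$, $j=-2,-1,0$.
\end{lem}

\begin{proof}
This is clear for $d=1$, so let $d\geq2$. A linear form vanishing nowhere on $Z$ identifies the three spaces with $\OO_Z$, $\OO_Z$ and $\OO_Z/\CC$. So every subrepresentation has $e_b\geq e_a$. If equality holds, its first two spaces are an ideal of $\OO_Z$. A proper ideal injects into $\OO_Z/\CC$, which gives stability.

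Conversely, let $V$ be stable. Beilinson's equivalence \cite{B} sends it to the complex
$$V_a\otimes\OO(-1)\to V_b\otimes\Omega^1(1)\to V_c\otimes\OO.$$
The fiber at a point is the Koszul complex of the two linear forms vanishing there. If the second map were not onto at some point, $V$ would have a quotient of dimension $(0,0,1)$, $(0,1,1)$ or $(1,1,1)$. All three have $\theta>0$, which stability forbids. If the first map is not injective at a point, we get a submodule of dimension $(1,1)$ of the semistable Kronecker module $(V_a,V_b)$. Different points give nonisomorphic stable submodules, so there are at most $d$ such points. Hence the complex is a torsion-free sheaf with the Chern character of $I_Z$, and so is an ideal sheaf.

Both constructions work in families. The cokernel of the differential of the relations is $\operatorname{Ext}^2(I_Z,I_Z)=0$.
\end{proof}

For $\bn\in\mathbb Z^{3d-1}$ put $n_w=dw(\bn)$. We evaluate $n,r,\theta$ on $\bn$ by summing its entries over each group. Equations (\ref{bethe}) say that
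\begin{equation}\label{mono}
\prod_ww^{\epsilon_wn_w}=z^\bn\quad\text{for all }\bn,
\end{equation}
where $z$ takes the following values on the three groups:
\begin{equation}\label{z}
z_a=p^{-1},\qquad z_b=pq^{1-d},\qquad z_c=\zeta:=(-q)^d,\qquad p=Q\phi^3s^{d-1}.
\end{equation}
Note that $z^\bn=\pm p^{n(\bn)}q^{r(\bn)}$. Let $\mathcal S$ be the ring of complex polynomials in $t$ and $x$ which are translation invariant in $x$ and symmetric in each group.

\begin{prop}\label{bound}
There are at most $N_d$ Bethe solutions.
\end{prop}

The proof combines two known ideas. Hall products give the relations in the Chow ring of a quiver moduli space \cite{FR}, and twisted commutators of shuffle products vanish at Bethe roots \cite{FJMM}.

\begin{proof}
We use equivariant Chow groups with complex coefficients. The Chow ring of $\mathsf A$ is $\mathcal S$. Let $\mathcal H\subset\mathcal S$ be the image of $A_*(W_\bd)$. It is a graded ideal containing the Euler class $R(\bc-\ba)$ of the relations.

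\emph{Step 1: Hall products.} Split the vector spaces as $V=V'\oplus V''$ with $\dim V'=\be$. Write $\mathsf A(V'',V')$ and $\mathsf R(V'',V')$ for the arrows and relations from $V''$ to $V'$. The representations preserving $V'$ form the zero locus $Y_\be$ of a map
\begin{equation}\label{ext}
W_\be\times W_{\bd-\be}\times\mathsf A(V'',V')\to\mathsf R(V'',V'),
\end{equation}
which is linear in the last factor. Let $\Pi\subset\Gamma$ be the stabilizer of $V'$. Given a class $\gamma$ on $W_\be\times W_{\bd-\be}$, pull it back, apply the localized Euler class of (\ref{ext}), and push forward along the proper map $\Gamma\times_\Pi Y_\be\to W_\bd$. Call the result $\mathsf m^+\gamma$. By localization on $\Gamma/\Pi$, its image in $\mathcal S$ is
$$\sum_{x=x'\sqcup x''}\gamma(x',x'')\,\frac{e(\mathsf R(V'',V'))\,e(\mathsf A(V',V''))}{e(\operatorname{Hom}(V',V''))}.$$
Define $\mathsf m^-\gamma$ by exchanging the roles of $V'$ and $V''$. Apply (\ref{mono}) to the indicator vector of $x'$ in each term. At any Bethe solution this gives
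\begin{equation}\label{comm}
\mathsf m^+\gamma=\pm z^{-\be}\,\mathsf m^-\gamma,
\end{equation}
with a sign depending only on $\be$. Also $\deg\mathsf m^-\gamma=\deg\mathsf m^+\gamma+3n(\be)$.

\emph{Step 2: the classes $\mathsf m^+\gamma$ with $\theta(\be)<0$ span the kernel of $A_*(W_\bd)\to A_*(W^s_\bd)$.} Every unstable $V$ has a unique smallest subrepresentation $V'$ minimizing $\theta$. It is characterized by two open conditions: nonzero quotients of $V'$ have $\theta<0$, and subrepresentations of $V''=V/V'$ have $\theta\geq0$. In particular there is no nonzero homomorphism $V'\to V''$. Also $V'$ is generated by $V'_a$, because a nonzero quotient with $e_a=0$ has $\theta>0$.

We claim that (\ref{ext}) is onto at such a pair. A functional on its cokernel is a triple of maps $\eta_i:V'_c\to V''_a$ with $\eta_i\sx_j=\eta_j\sx_i$ and $\sx_j\eta_i=\sx_i\eta_j$. These maps make $V'_a,V'_b,V'_c,V''_a,V''_b,V''_c$ a graded $\CC[\sx_0,\sx_1,\sx_2]$-module. Each cubic monomial is then a homomorphism $V'\to V''$, and so is zero. As $V'_a$ generates $V'$, we get $\eta=0$.

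Stratify the unstable locus by $\be=\dim V'$. Order the strata by $\theta(\be)$ and then by total dimension. The image of $\Gamma\times_\Pi Y_\be$ lies in the stratum $\be$ and earlier ones, so initial unions of strata are closed. Over the stratum $\be$ the map is proper and bijective. By the claim, its source there is induced from a vector bundle over an open subset of $W_\be\times W_{\bd-\be}$. So the classes $\mathsf m^+\gamma$ restrict onto the Chow group of this stratum. Excision and induction finish the step.

\emph{Step 3.} By the Bia\l ynicki-Birula decomposition, $A^T_*(M)$ has $N_d$ homogeneous generators over $\CC[t]$. Lift them to $W_\bd$, and let $h_i\in\mathcal H$ be the images of the lifts. If there were more than $N_d$ solutions, a nontrivial $\overline K$-linear combination $\ell$ of evaluations at solutions would kill every $h_i$. It is nonzero on $\mathcal H\supset R(\bc-\ba)\mathcal S$, say on the part $\mathcal H_{\le j}$ of degree at most $j$.

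Give $K=\CC(t)(s,p)$ the monomial valuation with $v(q)=1$ and $v(p)=d^2$, and extend it to $\overline K$. Then $v(z^\be)=\theta(\be)$. Since $\mathcal H_{\le j}$ is finite-dimensional over $\CC$, some homogeneous $h\in\mathcal H_{\le j}$ minimizes $v(\ell(h))$. By Step 2 and (\ref{comm}), $\ell(h)$ is a sum of terms $\pm z^{-\be}\ell(\mathsf m^-\gamma)$ with $\theta(\be)<0$. Here $n(\be)\le0$, so $\mathsf m^-\gamma\in\mathcal H_{\le j}$. Every term therefore has larger valuation than $\ell(h)$, a contradiction.
\end{proof}

\subsection{Calculations via wall-crossing}

We use two kinds of quasimaps from genus zero curves to $M$. Each has a degree $(n,m)$, recorded by $\sQ^nq^m$.
\begin{enumerate}
\item[(P)] Stable pairs on the product of $\PP^2$ with the curve. Here $n=H\cdot\beta$ and $m=\chi-d$.
\item[(B)] Families of representations of dimension $\bd$ which are stable outside a finite set, up to twisting by a line bundle. If $\bn$ lists the degrees of the three bundles, then $n=n(\bn)$ and $m=r(\bn)-(d-1)n$.
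\end{enumerate}
On maps to $M$ both definitions give $3n=\deg T_M$ and $m=\deg\OO^{[d]}$. Nonconstant quasimaps have lexicographically positive degree, and $m$ is bounded below for each $n$. In case (B) this follows by pulling back $\theta$-semi-invariants and the determinant of a general arrow $V_a\to V_b$. Our series have coefficients in, or lie in, the field $\Omega=\CC(t)((s))((Q))$, whose monomials we order lexicographically.

The domain will be a parametrized $\PP^1$, or a chain of rational curves with marked ends, or a parametrized $\PP^1$ with such chains attached. Nodes and markings must map to $M$. These moduli spaces are proper. They carry equivariant perfect obstruction theories, which are the usual ones on maps to $M$. For (P), see \cite{LW,N}. For (B), the spaces are closed in those constructed in \cite{CKM} for $\mathsf A/\!\!/\Gamma$. The obstruction theory relative to the stack of curves with bundles is dual to $R\pi_*[\mathsf A\to\mathsf R]$. It is perfect because, by Lemma \ref{hilb}, the differential $\mathsf A\to\mathsf R$ is generically onto on every component.

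Let $\CC^*$ act on $\PP^1$ with tangent weight $\hbar$ at $0$. The \textbf{vertex functions} $I^P$ and $I^B$ are the series $\sum\sQ^nq^m\operatorname{ev}_{\infty*}[\,\cdot\,]^{vir}$ over parametrized quasimaps which send $\infty$ to $M$. They are defined by virtual localization \cite{GP}. Let
$$J=1+\sum_{\beta\neq0}\sQ^nq^m\operatorname{ev}_*\frac{[\overline M_{0,1}(M,\beta)]^{vir}}{\hbar(\hbar-\psi)}.$$
For $\gamma\in H^2_T(M)$, let $J(\gamma)$ be obtained by multiplying the term of class $\beta$ by $e^{\gamma/\hbar+\gamma\cdot\beta}$.

\begin{prop}\label{wall}
Each of $I^P$ and $I^B$ has the form $\kappa J(\gamma)$, with $\kappa\in1+q\CC[[q]]$ and $\gamma\in qH_T^2(M)[[q]]$.
\end{prop}

The proof is in Appendix \ref{app}.

\begin{prop}\label{compare}
We have $I^P(\sQ,q)=(1-\zeta)^{d-1+c_1(M)/\hbar}\,I^B\bigl((1-\zeta)^3\sQ,q\bigr)$.
\end{prop}

\begin{proof}
The series $\kappa$ and $\gamma$ can be read from the expansion at $\hbar=\infty$ with $\sQ=0$. By $PGL_3$-equivariance, $\gamma$ is a combination of $c_1(M)$ and $c_1(\OO^{[d]})$. Put $\omega_i=t_0-t_i$ and $\sigma=\omega_1+\omega_2$. At the ideal $(\sx_1^d,\sx_2)$ these two classes restrict to $d\sigma$ and $-\binom d2\omega_1$, so restriction is injective on their span. It is therefore enough to prove the formula at this point and with $\sQ=0$. By homogeneity we set $\hbar=1$.

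In a fixed quasimap of type (B) with $n=0$, the map $\sx_0:V_a\to V_b$ is an isomorphism. The bundle $V_b$ is a sum of line bundles of degrees $0=\nu_0\le\dots\le\nu_{d-1}$. The bundle $V_c$ is a sum of line bundles of degrees $\nu_l+m_l$, where $1\le l<d$ and $m_l\geq0$. A fixed stable pair with $n=0$ pushes forward to a sum $\mathcal V$ of line bundles of degrees $\nu_i+j$, where $j\geq0$.

In type (B), the arrows $\sx_1,\sx_2$ into $V_c$ cancel two of the three relations in $K$-theory. When all $m_l$ and $j$ vanish, both theories have the tangent class
$$\mathcal V+e^\sigma\mathcal V^\vee-(1-e^{\omega_1})(1-e^{\omega_2})\,\mathcal V\otimes\mathcal V^\vee,$$
and so give the same contribution. Divide by it, and put $\xi_i=\nu_i-i\omega_1$. In terms of rising factorials, what remains to be shown is
\begin{multline*}
\sum_{m}\zeta^{\sum m_l}\prod_{l<l'}\frac{\xi_l+m_l-\xi_{l'}-m_{l'}}{\xi_l-\xi_{l'}}\prod_{l,i}\frac{(1+\xi_l-\xi_i+\sigma)_{m_l}}{(1+\xi_l-\xi_i)_{m_l}}\\
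=(1-\zeta)^{1-d-d\sigma}\sum_j\zeta^j\prod_i\frac{(\xi_i-\sigma)_j}{(1+\xi_i)_j}.
\end{multline*}
This is a case of Kajihara's transformation \cite{K}, and it has a short proof. With $\vartheta=\zeta\,d/d\zeta$, the operator
$$\prod_i(\vartheta-\xi_i)-\prod_i(\vartheta-\xi_i+\sigma)\circ\zeta$$
has leading coefficient $1-\zeta$ and exponents $\xi_0=0,\xi_1,\dots,\xi_{d-1}$. Normalize all series to begin with $1$. The left side is the Wronskian $\mathsf W'$ of the solutions with exponents $\xi_1,\dots,\xi_{d-1}$. The full Wronskian is $\mathsf W=(1-\zeta)^{-d(1+\sigma)}$, by Abel's formula. The ratio $\mathsf W'/((1-\zeta)\mathsf W)$ is killed by the adjoint operator $\prod(\vartheta+\xi_i)-\zeta\prod(\vartheta+\xi_i-\sigma)$. The power series solution of the adjoint equation is the sum over $j$.
\end{proof}

The $T$-fixed points of $M$ are indexed by triples of partitions $\lambda=(\lambda_0,\lambda_1,\lambda_2)$ of total size $d$. Put $d_i=|\lambda_i|$. Twist the arrows $\sx_i$ of theory (B) by $L_i$, where $L_0=\OO$. For $\tau\in\mathcal S$, inserted at a point of $\PP^1$, let $Z^B_\lambda(k;\tau)$ be the contribution of the $T$-fixed parametrized quasimaps which are generically equal to $\lambda$. In this series we replace $\sQ$ by $(1-\zeta)^3\sQ$.

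\begin{cor}\label{ptb}
There are distinct ring homomorphisms $\chi_\lambda:\mathcal D\to\Omega$ such that
$$Z^P(k;\tau)=(1-\zeta)^{2d-2+d|k|}\sum_\lambda Z^B_\lambda(k;1)\,\chi_\lambda(\tau).$$
The order of $Z^B_\lambda(k;1)$ in $Q$ is $-k_1d_1-k_2d_2$.
\end{cor}

\begin{proof}
Lift the $\CC^*$-action so that the parameters are $t$ over $0$ and $t+k\hbar$ over $\infty$. In either theory, the $T$-fixed locus belonging to $\lambda$ is proper, so its contribution is regular at $\hbar=0$. Localization for $\CC^*$ writes this contribution in the usual form
\begin{equation}\label{factor}
\mathsf E_\lambda\cdot I_\lambda(t,\hbar)\,I_\lambda(t+k\hbar,-\hbar).
\end{equation}
The edge term $\mathsf E_\lambda$ is the contribution of the constant section $\lambda$. It is the same in both theories, and it has $n=-k_1d_1-k_2d_2$. Since $c_1(M)|_\lambda=3\sum d_it_i-d\bar t$, Proposition \ref{compare} gives the formula for $\tau=1$, term by term.

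Placing $\tau\in\mathcal D$ over $0$ replaces the first vertex in (\ref{factor}) by a series $I^\tau_\lambda$ independent of $k$. The ratio $I_\lambda^\tau/I_\lambda$ is regular at $\hbar=0$, because for $k=0$ it is the ratio of a regular series to an invertible one. Let $\chi_\lambda(\tau)$ be its value there. At $\hbar=0$ an insertion may be placed over either $0$ or $\infty$, so $\chi_\lambda(\tau\tau')=\chi_\lambda(\tau)\chi_\lambda(\tau')$. The constant terms of $\chi_\lambda$ determine the equivariant Chern character of $\OO_Z$, and hence determine $\lambda$.
\end{proof}

\subsection{Calculations via localization}

Fix $\lambda$. Let $x^\circ$ be the list of $T$-weights of the corresponding representation. Its entries are linear forms in $t$. Let $\partial_k$ denote differentiation in $t$, at fixed $x$, in the direction $k$.

\begin{prop}\label{local}
There is a Bethe solution $x^\lambda$ over $\overline\Omega$, with constant term $x^\circ$ and $\det\LL\neq0$, such that
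\begin{equation}\label{vi}
Z^B_\lambda(k;\tau)=\frac{\tau\,\Delta}{\det\LL}\prod_ww^{\epsilon_w(\partial_kw-1)}\bigg|_{x=x^\lambda}.
\end{equation}
\end{prop}

We first describe the fixed locus. Each box $\square=(i,j)$ of $\lambda_0$ gives three monomials
$$\sx_0^l\,(\sx_1/\sx_0)^i(\sx_2/\sx_0)^j,\qquad l=-2,-1,0,$$
which we label $a_\square,b_\square,c_\square$. The boxes of $\lambda_1$ and $\lambda_2$ give monomials in the same way. These form bases of $V_a$, $V_b$ and $H^0(\OO_Z)$. The only repeated monomial is $1$. The weight zero space of $V_c=H^0(\OO_Z)/\CC$ is the \textbf{center}. Its dimension is one less than the number of nonempty partitions. The monomials of $\lambda_i$ other than $1$ form the $i$th \textbf{piece}.

Write $x=x^\circ+y$ and $w^\circ=w(x^\circ)$. Call $w$ \textbf{fixed} if $w^\circ=0$, and \textbf{moving} otherwise. Comparing exponents shows that every fixed arrow or relation stays within one piece, except for the arrows from $\sx_i^{-1}$ to the center.

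If some $\lambda_i$ is empty, all weight spaces are lines, and we regard the whole representation as one \textbf{thin block}. Otherwise the three pieces are thin blocks. There is then also a \textbf{central block}, formed by the two-dimensional center and the three lines $\sx_i^{-1}$.

A $T$-fixed quasimap is graded by weights. Twisting its weight spaces by powers of $L_1,L_2$ identifies the fixed loci for different $k$. The blocks are glued along single line bundles. Hence the fixed locus, with its virtual class, is the product of the quasimap spaces of the blocks. The lattice of degrees $\bn$ and the space of vectors $y$, both modulo constants, split in the same way.

For now, let $z$ have one independent variable for each entry of $x$, subject to their product being $1$. For each block we will define functionals $\langle\cdot\rangle_\bn$ and find a solution $y(z)$ of
$$\prod_{w\text{ fixed}}w^{\epsilon_wn_w}=z^\bn.$$
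It will be a series supported in a pointed cone, without constant term, such that
\begin{equation}\label{block}
\sum_\bn z^\bn\langle\varphi(y)\rangle_\bn=\frac{\varphi}{\det\LL^{\rm fix}\prod_{w\text{ fixed}}w^{\epsilon_w}}\bigg|_{y=y(z)}.
\end{equation}
Here $\LL^{\rm fix}$ and the products use only the fixed weights of the block.

\subsubsection{Thin blocks}

We use the letter $e$ for fixed arrows and $f$ for fixed relations. Each $f$ equates two paths of length two. Call the one which applies $\sx_i$ and then $\sx_{i+1}$, with indices modulo $3$, its left path, and call the other its right path. An arrow lies on at most one left path and at most one right path.

Form a directed graph $\mathcal G$ whose vertices are the fixed relations and one more vertex $*$, and whose edges are the fixed arrows. The edge $e$ ends at the relation $e^+$ whose left path contains it. It starts at the relation $e^-$ whose right path contains it. When there is no such relation, we use $*$.

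The invariant part of the deformation complex of the block is exact, by Lemma \ref{hilb} and because the fixed points are isolated. (For a piece, apply this to $\operatorname{Hilb}^{d_i}$.) Exactness says that $\bn\mapsto(n_e)$ identifies the degree lattice with the integral circulations of $\mathcal G$, and that $\mathcal G$ is connected. The flow through $f$ is $n_f$. Each $f$ has two incoming and two outgoing edges, so $\mathcal G$ is strongly connected.

Introduce edge variables $\rho_e$ with $z^\bn=\prod\rho_e^{n_e}$. Let $\alpha_f$ be the sum of the weights of the walks from $*$ to $f$, and $\beta_f$ the sum for the walks from $f$ to $*$. These walks are not allowed to meet $*$ on the way. Put $\alpha_*=\beta_*=1$. The sums below are analogous to Schimpf's sums over connected skew diagrams \cite{S}.

\begin{lem}\label{thin}
Let $\langle\varphi\rangle_\bn$ be the virtual integral of $\varphi(y)$ in degree $\bn$, where $y$ lists the first Chern classes of the universal line bundles at a point of $\PP^1$. Then (\ref{block}) holds. The values of the fixed weights at $y(z)$ are
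$$w_e=\alpha_{e^-}\rho_e\beta_{e^+},\qquad w_f=\alpha_f\beta_f.$$
\end{lem}

\begin{proof}
The $\CC^*$-fixed quasimaps are indexed by pairs of nonnegative circulations, one at $0$ and one at $\infty$. Hence
$$\sum_\bn z^\bn\langle e^{\upsilon\cdot y}\rangle_\bn=\lim_{\hbar\to0}\mathcal I(ze^{\hbar\upsilon},\hbar)\,\mathcal I(z,-\hbar),\qquad
\mathcal I=\sum_{n_e\geq0}z^\bn\frac{\prod_fn_f!\,\hbar^{n_f}}{\prod_en_e!\,\hbar^{n_e}}.$$
Regard $\alpha_f,\beta_f$ for a moment as variables, and put
$$\mathcal F=\sum_e\alpha_{e^-}\rho_e\beta_{e^+}-\sum_f\alpha_f\beta_f.$$
Expanding in $\rho$ shows that $\mathcal I$ is the normalized Gaussian integral of $e^{\mathcal F/\hbar}$ over $\beta=\bar\alpha$. So $\mathcal I=\det(1-\Xi)^{-1}e^{\mathcal F_0/\hbar}$. Here $\Xi$ is the weighted adjacency matrix of $\mathcal G\setminus*$, and $\mathcal F_0(z)$ is the critical value. The critical point is given by the sums over walks.

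The left side of (\ref{block}) is therefore $\det(1-\Xi)^{-2}\varphi(y(z))$, with $y(z)=\partial\mathcal F_0/\partial\log z$. This gives the stated values of $w_e$ and $w_f$. They satisfy $\prod w_e^{n_e}\prod w_f^{-n_f}=z^\bn$, and so the Hessian of $\mathcal F_0$ in $\log z$ is $(\LL^{\rm fix})^{-1}$.

It remains to identify the determinant. Set $\rho_e=1$ on a spanning tree of $\mathcal G$. Then the monomials $w_e,w_f$ form a basis of the group of monomials in $z,\alpha,\beta$. So the Hessian determinant of $\mathcal F=\sum w_e-\sum w_f$ in $\log z,\log\alpha,\log\beta$ is $\prod w_e\prod(-w_f)$. At the critical point, its $(\alpha,\beta)$ block has determinant $\det(1-\Xi)^2\prod(-w_f^2)$. The Schur complement formula gives $\det(1-\Xi)^2=\det\LL^{\rm fix}\prod w_e/\prod w_f$.
\end{proof}

\subsubsection{The central block}

Here a quasimap consists of three line bundles $\mathcal B_i$, of degrees $m_i$, with maps to a rank two bundle $\mathcal V$. The maps are generically pairwise independent. Write $y_i$ for the variable of $\mathcal B_i$, and $c_1,c_2$ for the variables of $\mathcal V$. For $l=1,2$ put $\gamma_l=c_l-y_l$ and $\delta_l=y_l-y_0$. For $\bn=(m_0,m_1,m_2,n_1,n_2)$, define
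$$\langle\varphi\rangle_\bn=\operatorname*{Res}_{\delta_1=0}\operatorname*{Res}_{\delta_2=0}\operatorname*{Res}_{\gamma_1=\gamma_2=0}\frac{\varphi}{\prod_{l,i}(c_l-y_i)^{n_l-m_i+1}}.$$

\begin{lem}\label{central}
Formula (\ref{block}) holds for these functionals. The virtual integral of a tautological class $\Theta$ is
$$\sum_{n_1+n_2=\deg\mathcal V}(-1)^{n_1-n_2}\bigl\langle-(c_1-c_2)^2\,\Theta\bigr\rangle_\bn,$$
where $\Theta$ is evaluated as if $\mathcal V$ were a sum of line bundles with degrees $n_l$ and classes $c_l$.
\end{lem}

\begin{proof}
Consider the Quot scheme of rank two subsheaves $\mathcal V^\vee\subset\bigoplus\OO(-m_i)$. The torus $(\CC^*)^3/\CC^*$ acts on it, with parameters $\delta_1,\delta_2$. The Pl\"ucker coordinates give an equivariant morphism to $\PP(H_0\oplus H_1\oplus H_2)$, where $H_0=H^0(\OO(\deg\mathcal V-m_1-m_2))$, and so on. The target has equivariant cohomology $\CC[h_0,h_1,h_2]/\prod h_i^{\dim H_i}$, with $h_l=h_0+\delta_l$.

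Our moduli space is the torus quotient of the locus where all three coordinates are nonzero, and it maps to $\prod\PP(H_i)$. So the integral is the coefficient of $\prod h_i^{\dim H_i-1}$ in the push-forward of $\Theta\cap[\mathrm{Quot}]^{vir}$. Equivalently, it is the residue in $\delta_1,\delta_2$ of the localization contribution of $\PP(H_0)$. The fixed loci above $\PP(H_0)$ are the products $\PP^{n_1-m_1}\times\PP^{n_2-m_2}$, on which $\mathcal V$ splits. Virtual localization, as in \cite{MO}, gives the second assertion.

For the first, put $v=(\delta_1,\ \delta_2/\delta_1,\ \gamma_1/\delta_1,\ \gamma_2/\delta_2)$. Each $c_l-y_i$ is a monomial in $v$ times a unit of $\CC[[v]]$, and
$$\prod(c_l-y_i)^{n_l-m_i}=\pm\,\delta_1^{(\delta_1+2\gamma_1+\gamma_2)(\bn)}\,\delta_2^{(\delta_2+\gamma_2)(\bn)}\,\gamma_1^{\gamma_1(\bn)}\,\gamma_2^{\gamma_2(\bn)}\,\bigl(1+O(v)\bigr).$$
The matrix of exponents is unitriangular. So the equations set each $v_i$, times a unit, equal to one member of a basis of monomials in $z$. They have a unique solution in power series in these four monomials. Formula (\ref{block}) is the change of variables formula for residues.
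\end{proof}

\subsubsection{Proof of Proposition \ref{local}}

\emph{Step 1: summation.} A moving weight $w$ belongs to a line bundle of degree $n_w-w^\circ(k)$ on $\PP^1$. It contributes $w^{-\epsilon_w(n_w-w^\circ(k)+1)}$ to the localization formula. The roots of $\Gamma$ contribute $\Delta$, together with the sign $(-1)^{(\operatorname{rk}-1)\deg}$ for each of the three bundles. For the central roots this is Lemma \ref{central}. These signs turn $((1-\zeta)^3\sQ)^nq^m$ into the monomial given by (\ref{z}), since $(\ii/s)(1-\zeta)=s^{d-1}\phi$. Thus $Z^B_\lambda(k;\tau)$ is the specialization of
$$z^{-x^\circ(k)}\sum_\bn z^\bn\Bigl\langle\mu^\bn\,\tau\,\Delta\prod_{w\text{ moving}}w^{\epsilon_w(w^\circ(k)-1)}\Bigr\rangle_\bn,\qquad\mu^\bn=\prod_{w\text{ moving}}w^{-\epsilon_wn_w}.$$
Each $\mu^\bn$ is a unit of $\CC(t)[[y]]$. The Lagrange--Good formula \cite{Go} states that
$$\sum_\bn z^\bn\,[z^\bn]\bigl(\varphi\mu^\bn\bigr)=\frac{\varphi}{\det(1-\partial\log\mu/\partial\log z)}\bigg|_{z^*},\qquad z^*=z\mu(z^*).$$
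Apply it to (\ref{block}). The point $x=x^\circ+y(z^*)$ solves (\ref{mono}), and the two determinants multiply to $\det\LL$. Since $w^\circ(k)=dw(x^\circ(k))+\partial_kw$, equation (\ref{mono}) cancels the factor $z^{-x^\circ(k)}$. This proves (\ref{vi}) for independent $z$.

\emph{Step 2: specialization.} If there is a central block, first identify the two central variables of $z$. This is allowed, because the cone of that block meets the line spanned by $(0,0,0,1,-1)$ only at the origin. Step 1 applies to any translation invariant polynomial $\tau$ which is symmetric in $c_1,c_2$. It shows that $\tau(x)=Z_\lambda^B(0;\tau)/Z^B_\lambda(0;1)$ is a series in effective degrees. We may therefore substitute (\ref{z}), and we get a solution $x^\lambda$ of (\ref{bethe}) with constant term $x^\circ$.

We will show that the weights and $\Delta$ remain nonzero. Then (\ref{vi}), multiplied by $\det\LL$, specializes, and it shows that $\det\LL\neq0$. So $x^\lambda$ is isolated up to translation, and hence is algebraic over $K$. Only the fixed weights and $c_1-c_2$ need attention, since all other factors have nonzero constant term.

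\emph{Step 3: weights of thin blocks.} By Lemma \ref{thin}, each such weight is a sum of terms $z^\bn\mu^\bn$, indexed by a walk from $*$ to a given vertex and a walk from a given vertex to $*$. Extend $(n,r)$ linearly from circulations to all edge vectors, and call it length. A nonzero nonnegative circulation has positive length, because the level sets of $\bn$ are subrepresentations of a stable representation. So shortest walks exist, and they are simple paths.

They are also unique. Two distinct shortest walks would contain internally disjoint segments with the same ends and the same length. The difference of these segments is a circulation of minimal support with entries $0,\pm1$. Passing to a level set shows that, up to sign, it comes from the indicator vector of a proper nonempty set of variables. But $(n,r)$ is nonzero on every such vector. Hence each weight has a single lowest term, and is nonzero.

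\emph{Step 4: the central block.} Put $\pi(c)=(c-c_1)(c-c_2)$. Equation (\ref{mono}), for the indicator $\bn_i$ of the $i$th piece, reads $\pi(y_i)^{-1}=z^{\bn_i}\mu^{\bn_i}$. So $c_l-y_i\neq0$.

Before specialization, the equations for $c_1$ and $c_2$ give
$$\prod_i(c-y_i)-z_c(\mu_0+\mu_1c)=\pi(c)(c-c_0)$$
for some $c_0$. Here $\mu_0+\mu_1c$ is the moving factor reduced modulo $\pi$. This identity survives specialization. Put $\eta_i=y_i-c_0$. Comparing coefficients gives
$$(c_1-c_2)^2=(\eta_0+\eta_1-\eta_2)^2-4\eta_0\eta_1+4z_c\mu_1.$$
Setting $c=y_i$ shows that $\eta_i$ has lowest term $\kappa_iq^{d_i}$. Up to sign, $\kappa_i$ is the constant term of $\mu^\bn$, where $\bn$ is the indicator of the $i$th piece and one central variable.

This $\bn$ belongs to the subrepresentation $\OO_{Z_i}$, whose quotient is $I_{Z\setminus Z_i}[1]$. The negatives of the two Euler characteristics between these objects are $H^0(\OO_{Z_i})$ and $H^0(\OO_{Z_i}\otimes K_{\PP^2})^\vee$. If $\omega,\omega'$ are the tangent weights of $\PP^2$ at the $i$th point, we obtain
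$$\kappa_i=\pm\prod_{(j,l)\in\lambda_i}\bigl((j+1)\omega+(l+1)\omega'\bigr)\Big/\prod_{(j,l)\in\lambda_i\setminus(0,0)}(j\omega+l\omega').$$
Counting diagonal boxes shows that $\kappa_i$ has a simple zero along $\omega+\omega'=3t_i-\bar t$. The other two $\kappa$'s have neither a zero nor a pole there. So no product of two different $\kappa_i$ is a square in $\CC(t)$.

Let $\delta=\min d_i$, so that $2\delta<d$. Consider the coefficient of $q^{2\delta}$ in $(c_1-c_2)^2$. If only one index $i$ attains the minimum, it is $\kappa_i^2$. Otherwise it is a square minus $4\kappa_i\kappa_j$, with $i\ne j$. In both cases it is nonzero. Thus $c_1\neq c_2$, even modulo $Q$. \qed

\section{Proof of Theorem \ref{main}}\label{sec:main}

The lists $x^\circ$ satisfy $\sum a+\sum c=2\sum b$, so different $\lambda$ give lists which are not translates of each other. Hence the $x^\lambda$ are $N_d$ distinct solutions. By Proposition \ref{bound} there are no others.

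The last equation of (\ref{bethe}) gives $\prod w^{\epsilon_w}=s^{2d(d-1)}P(\bb-\ba)$. Also $(1-\zeta)^2=-s^{2d}\phi^2$. Corollary \ref{ptb} and Proposition \ref{local} now give (\ref{genus0}), with $G_\lambda=G(x^\lambda)$ and $U_\lambda=U(x^\lambda)$. Corollary \ref{reduce} proves the first formula of the theorem. It also proves the second, once we know the following.

\begin{lem}
For $j=1,2$ we have $\chi_\lambda(\tau_0(H^jF))=E_j(x^\lambda)$.
\end{lem}

\begin{proof}
\emph{Both sides are congruent to $\sum d_it_i^j$ modulo $Q$.} For the left side this holds because $\operatorname{ch}_2$ is the class of the supporting cycle. For the right side, let $\square$ be a box of $\lambda_i$. Every nonnegative circulation through the arrow $a_\square\to b_\square$ has $n>0$. So $b_\square-a_\square\equiv t_i$ by Lemma \ref{thin}, which settles $j=1$.

For $j=2$, we first check that each weight $c-a_\square-t_i-t_{i'}$, with $i'\ne i$, has order zero in $Q$. If it is fixed, then $c$ belongs to a box adjacent to $\square$, say in the next column. Take the indicator of all monomials of this piece in the columns beyond $\square$. It has $n=0$. Its circulation runs between the two columns, from $*$ to $*$, and passes through the given relation. So the unique lowest term found in Step 3 above has $n=0$.

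The ratio of this weight to $c-b_\square-t_{i'}$ is therefore $1$ modulo $Q$. Cancel these factors in the last equation of (\ref{bethe}). Since the $c$'s are distinct modulo $Q$, we find that $(\xi-\bc)$ divides
$$\prod_\square(\xi-2b_\square+a_\square)-\zeta\prod_\square(\xi-\bar t-2a_\square+b_\square)\pmod Q.$$
The first product is $(\xi-\bb)^2/(\xi-\ba)$ times $1-\xi^{-2}\sum(b_\square-a_\square)^2+O(\xi^{-3})$. The second is $(\xi-\bar t-\ba)^2/(\xi-\bar t-\bb)$ times a series of the same form. Hence $E_2\equiv\sum(b_\square-a_\square)^2\equiv\sum d_it_i^2$.

\emph{Both sides are integral over $\mathcal R=\CC(s)[t,Q]$.} By (\ref{genus0}) with $k=0$, the functional $\sum G_\lambda^{-1}\chi_\lambda$ on $\mathcal D$ takes values in $\mathcal R$. So does the functional $\tau\mapsto\sum G_\lambda^{-1}\tau(x^\lambda)$ on $\mathcal S$. Indeed, its values lie in $K$ because we sum over all solutions. They lie in $\CC((s))[t,Q]$ by (\ref{vi}), properness of the quasimap spaces, and homogeneity. The images of $\mathcal R\otimes\mathcal D$ and $\mathcal R\otimes\mathcal S$ in $\overline K^{N_d}$ thus have finite rank and carry nondegenerate $\mathcal R$-valued pairings. So they are finite $\mathcal R$-modules.

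\emph{Conclusion.} By Corollary \ref{reduce}, every Galois conjugate of the difference of the two sides has the form
$$\chi_{\lambda'}(\tau_0(H^jF))-E_j(x^{\lambda''}),\qquad\text{with }U_{\lambda'}=U_{\lambda''}.$$
By Corollary \ref{ptb}, $U_i(x^\lambda)$ has order $-d_i$ in $Q$ for $i=1,2$. So $\lambda'$ and $\lambda''$ have the same sizes, and every conjugate is divisible by $Q$. The conjugates are homogeneous of degree $j\le2$, where $\deg t_i=1$ and $\deg Q=3$. Their $l$th elementary symmetric function lies in $\mathcal R$, has degree $jl$, and is divisible by $Q^l$. It vanishes for every $l\geq1$, so the difference is zero.
\end{proof}

\section{Proof of Theorem \ref{cy}}\label{sec:cy}

By \cite[Lemma 5.1]{G} we may assume that $X$ is split. The required series is $Z_2(g\,|\,k_1,k_2;1)$ at $t=0$ and $Q=1$. The existence of a Calabi--Yau class means that $3$ divides $g-1+|k|$.

Put $t=0$ and $Q=1$, and translate so that $c=0$. Let $\ell=\sum b-\sum a$ and $\ell_0=a_1a_2-b_1b_2$, and set
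$$\mu_i=-\frac{(a_i-\bb)}{a_i}=\ell+\frac{\ell_0}{a_i},\qquad\nu_i=\frac{(b_i-\ba)}{b_i}=\ell+\frac{\ell_0}{b_i}.$$
The first two lines of (\ref{bethe}) say that $\mu_i^3=\phi^3s$ and $\nu_i^3=\phi^3/s$, and they imply the third.

Choose cube roots $\mu$ of $\phi^3s$ and $\nu$ of $\phi^3/s$. Let $\mu_1,\mu_2$ and $\nu_1,\nu_2$ be the remaining cube roots. Put
$$\ell=-\frac{\mu\nu}{\mu+\nu},\qquad A=\ell^2+\mu\ell+\mu^2,\qquad B=\ell^2+\nu\ell+\nu^2,\qquad\ell_0=\frac{AB}{B-A}.$$
Substitution shows that $a_i=\ell_0/(\mu_i-\ell)$ and $b_i=\ell_0/(\nu_i-\ell)$ reproduce these values of $\ell$ and $\ell_0$. This gives nine solutions at which $\Delta$ and the weights are nonzero. They satisfy
$$(\bb-\ba)=\mu^2a_1a_2=\nu^2b_1b_2,\qquad\Delta=\frac{9\mu^2\nu^2(a_1a_2b_1b_2)^2}{\ell_0^4}.$$
The Jacobian matrix of $(\mu_i,\nu_i)$ is a diagonal matrix plus one of rank two. Its determinant is $\ell_0^2(\bb-\ba)/(a_1a_2b_1b_2)^2$. Hence $\det\LL=81\ell_0^2/(a_1a_2b_1b_2(\bb-\ba))$, and
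$$G=-\frac{9(A-B)^2}{\phi^2}=-\frac{9(\mu^3-\nu^3)^2}{\phi^2(\mu+\nu)^2},\qquad U_1=U_2=\frac{\phi^2s^2\nu^2}{\mu^4}.$$

Since $\det\LL\ne0$, the nine solutions extend to power series in $t$. As $N_2=9$, homogeneity shows that they account for all Bethe solutions. So Theorem \ref{main} can be evaluated term by term at $t=0$.

Write $\mu=\omega\phi e^{\ii\vartheta}$ and $\nu=\omega\phi e^{-\ii\vartheta}$, where $\omega^3=1$ and $\vartheta=(u+4\pi j)/6$ with $j=0,1,2$. Using $\phi=2\sin6\vartheta$, we get
$$G=9\omega\Bigl(2\sin\frac u2\Bigr)^4(2\cos2\vartheta-1)^2,\qquad U_1=U_2=\omega.$$
The sum of $\omega^{g-1+|k|}$ over $\omega$ is $3$. Summing over $j$ gives the theorem. \qed

\begin{rem}
For $g=0$ the formula equals $\frac12(2\sin\frac u2)^{-4}+\frac12(2\sin u)^{-2}$. This agrees with the known disconnected degree two series of a rigid $(-1,-1)$-curve.
\end{rem}

\appendix
\section{Proof of the wall-crossing formula}\label{app}

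Proposition \ref{wall} is a case of genus zero quasimap wall-crossing \cite{CK,N}. We need it equivariantly in case (P), and without a complete intersection hypothesis on $W_\bd$ in case (B). We therefore give the argument, which is that of Ciocan-Fontanine and Kim \cite{CK}, following Givental. Let $I$ be either vertex function.

\emph{Step 1: factorization.} Using the spaces of chains with two marked ends, define
$$S(\hbar)\alpha=\alpha+\sum_{(n,m)\neq0}\sQ^nq^m\operatorname{ev}_{1*}\Bigl(\frac{\operatorname{ev}_2^*\alpha}{\hbar-\psi_1}\cap[\,\cdot\,]^{vir}\Bigr),$$
and let $S^*$ be its adjoint. Localization on the space with a parametrized component and chains at both $0$ and $\infty$ gives $S^*(-\hbar)S(\hbar)$. By properness this is polynomial in $\hbar$. It is also $1+O(1/\hbar)$, so it equals $1$.

With a chain at $\infty$ only, localization gives $S^*(-\hbar)I$. By properness its $\sQ^n$ coefficient is a nonlocalized class of degree $-3n$. So it is a scalar series $\kappa(q)$. Hence $I=\kappa\,S(\hbar)1$. Write $S(\hbar)1=1+\gamma/\hbar+O(\hbar^{-2})$. The $\sQ^n$ coefficient of $\gamma$ has degree $1-3n$, so $\gamma\in qH^2_T(M)[[q]]$.

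By the string and divisor equations, $J(\gamma)$ is the analogue of $S(\hbar)1$ for stable maps, with any number of further markings carrying $\gamma$. It too is $1+\gamma/\hbar+O(\hbar^{-2})$. Let $\mathsf F$ stand for either $S(\hbar)1$ or $J(\gamma)$, and let $\mathsf F_\lambda$ be its restriction to $\lambda$. The coefficients of $\mathsf F_\lambda$ are rational in $\hbar$.

\emph{Step 2: $\log\mathsf F_\lambda$ has at most a simple pole at $\hbar=0$.} By (\ref{factor}) with $k=0$, the product $I_\lambda(\hbar)I_\lambda(-\hbar)$ is regular and invertible at $\hbar=0$. Now insert, over $0$, the first Chern class of a tautological line bundle whose degree is $n$ or $m$. The result is again regular. Dividing, we see that $\hbar\sQ\partial_\sQ\log I_\lambda$ and $\hbar q\partial_q\log I_\lambda$ are regular.

For $J$, use the graph spaces $\overline M_{0,0}(M\times\PP^1,(\beta,1))$ in the same way. There the line bundle is replaced by the determinant of its derived push-forward to $\PP^1$. The property passes from $J$ to $J(\gamma)$.

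\emph{Step 3: the other poles.} Compute $\mathsf F_\lambda$ by $T$-localization. A fixed component on which the domain has tangent weight $\omega$ at the first marking contributes a function of $\hbar$ which vanishes at infinity and has its only pole at $-\omega$.

Suppose $\omega\neq0$. Follow the domain from the first marking towards the second, across nodes whose smoothing has weight zero, and stop at the first other special point. The torus acts nontrivially on each component of the resulting chain. Both fixed points of such a component are nodes or end markings. So the component carries no base point and no further marking. Thus the chain is a two-pointed stable map to $M$ of nonzero degree, from $\lambda$ to some $\lambda'$.

The rest of the domain is either empty or an arbitrary fixed object of the same theory which starts at $\lambda'$ with weight different from $\omega$. Hence the principal part of $\mathsf F_\lambda$ at $-\omega$ is
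$$\sum_{\mathcal C}\sQ^{n}q^{m}\int_{[\mathcal C]^{vir}}\frac{e(T_\lambda M)}{e(N^{vir})}\,\frac{\mathsf F_{\lambda'}^{\,\omega}(-\psi_2)}{\hbar-\psi_1}.$$
Here $\mathcal C$ runs over the components of such chains in $\overline M_{0,2}(M,\beta)^T$, and $\mathsf F^{\,\omega}_{\lambda'}$ is $\mathsf F_{\lambda'}$ minus its principal part at $-\omega$. This recursion depends only on $M$, and so it is the same for both choices of $\mathsf F$.

\emph{Step 4: uniqueness.} Suppose that $S(\hbar)1\neq J(\gamma)$. Take the lexicographically least degree in which they differ, and consider the difference of the two coefficients at any $\lambda$. By Step 3 it has no pole at $\hbar\neq0$. It is also the difference of the corresponding coefficients of the logarithms, so by Step 2 it has at most a simple pole at $0$. By Step 1 it is $O(\hbar^{-2})$ at infinity. So it vanishes, which is a contradiction. \qed

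\end{document}
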